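\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BR}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\FS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicative families of quadratic twists}
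\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Li, Tian and Zhai found a set of primes of positive density such that every quadratic twist of $X_0(49)$ by a product of these primes has analytic rank $0$ and Tate--Shafarevich group of odd order. They asked for the analogue for other elliptic curves. For every elliptic curve over $\BQ$, we determine, up to a set of density zero, which primes can be used to form such a family. Families exist, in rank $0$ and in rank $1$, precisely when the curve is not isogenous to one with all its $2$-torsion rational. Every set of positive density made up of the remaining primes gives twists of unbounded $2$-Selmer rank. The passage from Selmer groups to $L$-series uses the recent $2$-converse theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\BQ$ of conductor $C$. For a square free integer $d$, denote by $E^{(d)}$ its quadratic twist by $d$, and by $\Sha(E^{(d)})$ the Tate--Shafarevich group of this twist. By the work of Smith \cite{Sm} and the $2$-converse theorem of \cite{OA1}, the order of the zero of $L(E^{(d)},s)$ at $s=1$ is at most $1$ for all $d$ outside a set of density zero. This does not tell us where the exceptions lie. The older results, which begin with Heegner and Birch, concern fewer twists but admit no exceptions.

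The model for the present paper is the theorem of Coates, Li, Tian and Zhai \cite[Theorem 1.2]{CLTZ} on the curve $A=X_0(49)$. If $M$ is \emph{any} product of distinct primes $\equiv 1 \bmod 4$ which are inert in $\BQ(\sqrt{-7})$, then $L(A^{(M)},1)\ne0$, the order of $\Sha(A^{(M)})$ is odd, and the full Birch--Swinnerton-Dyer conjecture holds for $A^{(M)}$. They also prove companion results involving split primes and twists of rank $1$ \cite[Theorems 1.3 and 1.4]{CLTZ}, and they pose the problem of finding the correct analogues for an arbitrary $E$. Our purpose is to decide exactly which curves, and which primes, give rise to such families.

Put $\nu=\dim_{\BF_2}E(\BQ)[2]$. We call a prime $q\nmid 2C$ \emph{admissible} for $E$ if
\[
\nu\le 1\quad\text{and}\quad \ord_2\#E(\BF_q)=\nu ,
\]
and we write $\CA$ for the set of admissible primes. This set is empty if $E$ is isogenous over $\BQ$ to a curve with all its $2$-torsion rational. Otherwise it has density $1/4$, $1/3$, $1/2$ or $2/3$ (Lemma \ref{adm}). For $X_0(49)$ it is the set of primes described above.

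Let $S$ be a finite set of places containing $\infty$ and the primes dividing $2C$, and let $\CP$ be a set of primes. Define $\CM(\CP,S)$ to be the set of positive square free integers which have all their prime factors in $\CP\setminus S$, and which are squares in $\BQ_v$ for every $v\in S$. Modulo squares, this is a subgroup of finite index in the group generated by $\CP\setminus S$. We write $k(M)$ for the number of prime factors of $M$. Finally, $\Omega(E)$ is the volume of $E(\BR)$ for a N\'eron differential, and $L^{(alg)}(E,1)=L(E,1)/\Omega(E)$.

\begin{thm}\label{main1}
Assume that $E$ is not isogenous over $\BQ$ to a curve with all its $2$-torsion rational, and let $r$ be $0$ or $1$. Then there are a square free integer $D$, and a finite set $S$ containing $\infty$ and the primes dividing $2CD$, such that, for every $M\in\CM(\CA,S)$,
\begin{enumerate}
\item $L(E^{(DM)},s)$ has a zero of exact order $r$ at $s=1$, and $E^{(DM)}(\BQ)$ has rank $r$;
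\item $\Sha(E^{(DM)})$ is finite of odd order, and the full Birch--Swinnerton-Dyer conjecture holds for $E^{(DM)}$.
\end{enumerate}
When $r=0$, we also have
\begin{equation}\label{val}
\ord_2 L^{(alg)}(E^{(DM)},1)=\ord_2 L^{(alg)}(E^{(D)},1)+\nu\, k(M).
\end{equation}
\end{thm}

Our second theorem shows that neither the class of curves nor, up to density zero, the set of primes can be enlarged. The set $\CP$ in it is arbitrary, and need not be defined by congruences or Frobenius conditions.

\begin{thm}\label{main2}
Let $E$ be any elliptic curve over $\BQ$, let $D$ be any square free integer, and let $S$ be any finite set containing $\infty$ and the primes dividing $2CD$. Let $\CP$ be a set of primes of positive upper density, none of which is admissible. Then the dimension of the $2$-Selmer group of $E^{(DM)}$ is unbounded as $M$ runs over $\CM(\CP,S)$.

In particular, for every $k$ there is an $M\in\CM(\CP,S)$ such that either $L(E^{(DM)},s)$ vanishes to order at least $2$ at $s=1$, or $\Sha(E^{(DM)})$ contains $(\BZ/2\BZ)^k$.
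\end{thm}

Thus the literal analogue of \cite[Theorem 1.2]{CLTZ} is false for $y^2=x^3-x$, whatever set of primes of positive density one takes. It would not be enough to assume that $\CP$ is infinite, as Iskra's $2$-descent \cite{Is} for this curve shows.

For all curves with the same type of $2$-torsion as $X_0(49)$, the two companion theorems also extend, with the same condition on an ideal class group as in \cite{CLTZ}.

\begin{thm}\label{main3}
Let $E$ be as in Theorem \ref{main1}, with $\nu=1$. Then $D$ and $S$ can be chosen in the case $r=0$ of that theorem so that the following also holds. Let $M\in\CM(\CA,S)$, put $B=E^{(DM)}$, and let $\mathfrak H$ be the field obtained by adjoining to $\BQ(B[4])$ the square roots of the primes which lie in $S$ or divide $M$. Let $N$ be a product of $k\ge0$ distinct primes which split completely in $\mathfrak H$.
\begin{enumerate}
\item If $k\ge1$ and $L(B^{(N)},1)\neq0$, then $\Sha(B^{(N)})[2]\neq0$.
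\item Let $\ell$ be a prime, unramified in $\mathfrak H$, whose Frobenius class is that of complex conjugation. Suppose that the ideal class group of $\BQ(\sqrt{-\ell N})$ has no element of order $4$. Then $B^{(-\ell N)}$ has analytic and Mordell--Weil rank $1$, its Tate--Shafarevich group has odd order, and the full Birch--Swinnerton-Dyer conjecture holds for it.
\end{enumerate}
\end{thm}

Since our families are groups, they give information over number fields of arbitrarily large degree.

\begin{cor}\label{tower}
Take $r=0$ in Theorem \ref{main1}. Let $K$ be generated by the square roots of finitely many elements of $\CM(\CA,S)$, let $n=[K:\BQ]$, and let $t$ be the number of primes ramified in $K$. Then $E^{(D)}(K)$ and $\Sha(E^{(D)}/K)$ are finite, the full Birch--Swinnerton-Dyer conjecture holds for $E^{(D)}$ over $K$, and
\[
\ord_2\#\Sha(E^{(D)}/K)=\nu\,(nt/2-2n+2).
\]
\end{cor}

We now describe what is taken from elsewhere. The analytic input is the following theorem, from the 2026 preprints \cite{OA1} (first assertion) and \cite{OA2} (second assertion). See also \cite{OA3} for curves with a rational point of order $2$, and the work of Burungale and Tian \cite{BT} in corank $0$.

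\begin{thm}[\cite{OA1}, \cite{OA2}]\label{conv}
Let $B$ be an elliptic curve over $\BQ$ whose $2^\infty$-Selmer group has $\BZ_2$-corank $0$ or $1$. Then the order of $L(B,s)$ at $s=1$ and the rank of $B(\BQ)$ both equal this corank, and $\Sha(B)$ is finite. Moreover, the full Birch--Swinnerton-Dyer formula holds for $B$.
\end{thm}

\noindent It is used only in section 4, and Theorem \ref{main2} does not depend on it.

When $\nu=0$, Theorem \ref{main1} follows at once from Theorem \ref{conv} and the work of Mazur and Rubin \cite{MR}, and we claim no novelty for that case. Earlier analytic results for such curves are due to Ono \cite{On} and to Kriz and Li \cite{KL}. When $\nu=1$, admissible primes were used by Cai, Li and Zhai \cite{CLZ} and by Shu and Zhai \cite{SZ}, who impose hypotheses on the $L$-value or the modular parametrization of the initial curve. Klagsbrun \cite{Kl} constructed twists of these curves with prescribed $2$-Selmer rank. We need the Selmer groups of both $2$-isogenies to be small, and we arrange this in section 3 by using the admissible primes themselves to correct the local behaviour of a twist. The description of Selmer groups by matrices of residue symbols in section 5 goes back to R\'edei; see \cite{SD} and \cite{KMR} for its use in families of twists.

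We should say plainly that these results are much less deep than Theorem \ref{conv}, and that they fall short of the main questions which remain open about quadratic twists. We prove nothing about twists of analytic rank greater than $1$. Nor have we been able to show that infinitely many primes divide the odd orders occurring in Theorem \ref{main1}.

\section{Descent at admissible primes}

We identify $E^{(d)}[2]$ with $E[2]$ for all $d$, so that the groups $\Sel_2(E^{(d)})$ all lie in $H^1(\BQ,E[2])$.

When $\nu=1$, we fix an equation $y^2=x(x^2+ax+b)$ for $E$ with $a,b\in\BZ$, and put $b'=a^2-4b$, which is not a square. We then have the curves
\[
E^{(d)}:y^2=x(x^2+adx+bd^2),\qquad E'^{(d)}:y^2=x(x^2-2adx+b'd^2).
\]
They are related by dual isogenies $\phi:E^{(d)}\to E'^{(d)}$ and $\hat\phi$ of degree $2$. Their fields of $2$-division points are $\BQ(\sqrt{b'})$ and $\BQ(\sqrt b)$, respectively.

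\begin{lem}\label{adm}
If $\nu=1$, a prime $q\nmid2bb'$ is admissible if and only if $\leg bq=\leg{b'}q=-1$. In general, $\CA$ is empty if $E$ is isogenous over $\BQ$ to a curve with all its $2$-torsion rational, and has density $1/4$, $1/3$, $1/2$ or $2/3$ otherwise.
\end{lem}

\begin{proof}
Let $\nu=1$. If $b'$ is a square modulo $q$, then $4$ divides $\#E(\BF_q)$. If it is not, the $2$-primary part of $E(\BF_q)$ is cyclic, and its order is divisible by $4$ exactly when $(0,0)\in2E(\BF_q)$. The halves of $(0,0)$ are the points with $x^2=b$ and $y^2=b(a+2x)$. Since $(a+2x)(a-2x)=b'$ is not a square, one of them is defined over $\BF_q$ if and only if $b$ is a square. This proves the first assertion.

If an isogenous curve has all its $2$-torsion rational, then $4$ divides $\#E(\BF_q)$ for all $q\nmid 2C$. Suppose there is no such curve. If $\nu=1$, then neither $b$ nor $b'$ is a square, and the density is $1/2$ or $1/4$ according as $bb'$ is or is not a square. If $\nu=0$, the admissible primes are those whose Frobenius has order $3$ on $E[2]$, and the density is $2/3$ or $1/3$.
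\end{proof}

\begin{prop}[Mazur--Rubin]\label{stab0}
Assume $\nu=0$. Let $D$ be square free, and let $S$ contain $\infty$ and the primes dividing $2CD$. Then $\Sel_2(E^{(DM)})=\Sel_2(E^{(D)})$ for all $M\in\CM(\CA,S)$.
\end{prop}

\begin{proof}
We compare the local conditions. At $v\in S$ they agree because $M$ is a square. At $q\mid M$ we have $H^0(\BQ_q,E[2])=0$, whence $H^1(\BQ_q,E[2])=0$. At all other primes both conditions are the unramified one.
\end{proof}

For the rest of this section, assume that $\nu=1$ and that $b$ is not a square. We recall the classical descent by $2$-isogeny (see \cite[Chapter X]{Sil} and \cite{Ca}). Let $W_v(d)$ be the image of the homomorphism
\[
E^{(d)}(\BQ_v)\longrightarrow\BQ_v^\times/\BQ_v^{\times2}
\]
which sends $(x,y)$ to $x$ when $x\neq0$, and $(0,0)$ to $b$. Define $W'_v(d)$ in the same way for $E'^{(d)}$. These two groups depend only on the square class of $d$ in $\BQ_v$, and are orthogonal complements for the Hilbert symbol $(\ ,\ )_v$. At primes $v\nmid2bb'd$, both equal the group $U_v$ of classes of units.

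Let $\FS(d)$ be the group of classes in $\BQ^\times/\BQ^{\times2}$ which lie in $W_v(d)$ for every $v$, and define $\FS'(d)$ likewise. Then $b\in\FS(d)$ and $b'\in\FS'(d)$, so that
\[
\delta(d)=\dim\FS(d)-1,\qquad \delta'(d)=\dim\FS'(d)-1
\]
are non-negative. We have Cassels' formula
\begin{equation}\label{cassels}
\delta(d)-\delta'(d)=\sum_v(\dim W_v(d)-1),
\end{equation}
and the two descent sequences give
\begin{equation}\label{descent}
\delta(d)+\delta'(d)=\rank\,E^{(d)}(\BQ)+\dim\Sha(E^{(d)})[\phi]+\dim\Sha(E'^{(d)})[\hat\phi].
\end{equation}
By the \emph{type} of a prime $q\nmid2bb'$ we mean the pair of signs $\bigl(\leg bq,\leg{b'}q\bigr)$.

\begin{lem}\label{types}
Let $q\nmid2bb'$ be a prime dividing the square free integer $d$. Then $W_q(d)$ is
\begin{enumerate}
\item equal to $U_q$, if $q$ has type $(-,-)$;
\item trivial, if $q$ has type $(+,-)$;
\item the whole of $\BQ_q^\times/\BQ_q^{\times2}$, if $q$ has type $(-,+)$;
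\item generated by $de$, where $e\in\BZ_q^\times$ is a root of $x^2+ax+b$, if $q$ has type $(+,+)$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $E^{(d)}$ has reduction of type $I_0^*$ at $q$. Its group of components is killed by $2$, and its group of points with non-singular reduction is uniquely $2$-divisible. Hence $W_q(d)$ is generated by the images of the points of order $2$ defined over $\BQ_q$. These images are $b$, together with $de$ and $bde$ when $b'$ is a square in $\BQ_q$.
\end{proof}

\begin{prop}\label{stab1}
Let $D$ be square free, and let $S$ contain $\infty$ and the primes dividing $2bb'D$. Then $\FS(DM)=\FS(D)$ and $\FS'(DM)=\FS'(D)$ for all $M\in\CM(\CA,S)$.
\end{prop}

\begin{proof}
We have $W_v(DM)=W_v(D)$ for $v\in S$, since $M$ is a square there. For $v\notin S$, both groups equal $U_v$, by Lemmas \ref{adm} and \ref{types}.
\end{proof}

\section{Construction of the initial twist}

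In this section we again assume that $\nu=1$ and that $b$ is not a square. Our object is the following result.

\begin{prop}\label{initial}
For $r=0$ and for $r=1$, there is a square free integer $D$ with $\delta(D)+\delta'(D)=r$.
\end{prop}

The difficulty is that a prime which is a square at all the bad places cannot detect any element of $\FS(d)$ or $\FS'(d)$, by quadratic reciprocity. Any other prime may change the local conditions at the bad places. We therefore use admissible primes, which are invisible to the descent, to undo this change.

\begin{lem}\label{comp}
Let $d$ be square free, and let $n>0$ be square free and prime to $2bb'd$, with Jacobi symbol $\leg{bb'}n=1$. Then there is a square free multiple $d_1$ of $dn$ such that $W_v(d_1)=W_v(d)$ for all places $v\nmid n$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\BQ^\times/\BQ^{\times2}$ be generated by $-1$ and the primes dividing $2bb'd$. A positive integer $m$ prime to $2bb'd$ defines the character $\psi_m=\leg{\cdot}m$ of $\Gamma$. By quadratic reciprocity, $m$ is a square at all primes dividing $2bb'd$ if and only if $\psi_m=1$. By Dirichlet's theorem, every character of $\Gamma$ equals $\psi_q$ for infinitely many primes $q$.

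By hypothesis $\psi_n(b)=\psi_n(b')$. If this common value is $-1$, let $n'$ be a prime not dividing $n$ with $\psi_{n'}=\psi_n$. If it is $+1$, choose a character $\psi$ with $\psi(b)=\psi(b')=-1$, and let $n'$ be the product of two distinct primes, not dividing $n$, with characters $\psi$ and $\psi\psi_n$. In both cases the prime factors of $n'$ have type $(-,-)$, and $nn'$ is a square at $\infty$ and at all primes dividing $2bb'd$. By Lemma \ref{types}, we can take $d_1=dnn'$.
\end{proof}

We shall use several times the remark that, for any two non-zero vectors in a vector space over $\BF_2$, some linear form is non-zero on both.

\begin{proof}[Proof of Proposition \ref{initial} when $bb'$ is not a square]
We first show that $\delta+\delta'$ takes both parities. Since $4b+b'=a^2$, at most one of $b,b'$ is negative. If $b<0$, then $W_\infty(d)$ has order $2$ for all $d$. If $b'<0$, it is trivial for all $d$. If $b,b'>0$, then $a\ne0$, and both roots of $x^2+adx+bd^2$ have the sign of $-ad$, so that
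\begin{equation}\label{real}
\dim W_\infty(d)=0 \ \text{ if } ad<0,\qquad \dim W_\infty(d)=1\ \text{ if } ad>0.
\end{equation}
Let $q\nmid 2bb'$ be a prime such that $-q$ is a square at every prime dividing $2bb'$. By reciprocity, the type of $q$ is given by the signs of $b$ and $b'$. Compare the right hand sides of \eqref{cassels} for $d=1$ and $d=-q$. Exactly one term changes, and it changes by $\pm1$: it is the term at $q$ if $bb'<0$, and the term at $\infty$ if $bb'>0$.

It remains to show that, if $\delta(d)+\delta'(d)\ge2$, we can lower this sum by exactly $2$. Consider any system of subgroups $W_v\subset\BQ_v^\times/\BQ_v^{\times2}$, almost all equal to $U_v$. Let $\FS$ and $\FS'$ be the global groups defined by the $W_v$ and by their orthogonal complements, and suppose that $b\in\FS$ and $b'\in\FS'$.

Assume that $\FS$ contains an element $x\notin\langle b\rangle$. Since also $b'\notin\langle b\rangle$, there are infinitely many primes $q$ of type $(+,-)$ with $\leg xq=-1$. Choose one with $W_q=U_q$, and replace $W_q$ by the trivial group. Then $\FS$ is replaced by a subgroup of index $2$ which contains $b$. On the other hand, $\FS'$ does not change. Indeed, an element $y$ of the new group $\FS'$ satisfies $(x,y)_v=1$ for all $v\neq q$. Hence $(x,y)_q=1$, and so $y\in U_q$.

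Symmetrically, if $\FS'\neq\langle b'\rangle$, we can lower $\dim\FS'$ by $1$, without changing $\FS$, by replacing $W_q=U_q$ with the whole group at a suitable prime of type $(-,+)$.

Starting from the system $W_v(d)$, carry out two such steps, at distinct primes $q_1,q_2$ not dividing $2bb'd$. Since $\leg{bb'}{q_1q_2}=1$, Lemma \ref{comp} applies to $n=q_1q_2$. By Lemma \ref{types}, the groups $W_v(d_1)$ form precisely the modified system. Thus $\delta(d_1)+\delta'(d_1)=\delta(d)+\delta'(d)-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{initial} when $bb'$ is a square]
Now $b,b'>0$, and only the types $(+,+)$ and $(-,-)$ occur. Hence the primes not dividing $2bb'$ contribute nothing to \eqref{cassels}, and we must control the remaining terms.

Let $v$ be a prime dividing $2bb'$. We claim that there is a square class $d_v$ for which both $W_v(d_v)$ and $W'_v(d_v)$ are non-trivial. If $b$ is not a square in $\BQ_v$, every class has this property. If it is, then $x^2+ax+b$ and $x^2-2ax+b'$ have roots $e$ and $e'$ in $\BQ_v$, and we have $d_ve\in W_v(d_v)$ and $d_ve'\in W'_v(d_v)$. As there are at least four square classes, we can make both of these non-trivial, which proves the claim. By orthogonality, $\dim W_v(d_v)=1$ for odd $v$, while $\dim W_2(d_2)$ is $1$ or $2$.

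There are square free integers $d$ of either sign lying in all the classes $d_v$. By \eqref{cassels} and \eqref{real}, one sign gives $\delta(d)-\delta'(d)=0$, and the other gives $\delta(d)-\delta'(d)=\pm1$.

It now suffices to show that, if $\delta(d)$ and $\delta'(d)$ are both positive, each can be lowered by $1$. Take $x\in\FS(d)$ and $y\in\FS'(d)$, neither in $\langle b\rangle=\langle b'\rangle$. Choose a prime $q\nmid2bb'd$ of type $(+,+)$ with $\leg xq=\leg yq=-1$, and apply Lemma \ref{comp} with $n=q$. If $z\in\FS(d_1)$, then $(z,y)_v=1$ for all $v\neq q$. Hence $(z,y)_q=1$, and $z$ has even order at $q$. But $W_q(d_1)$ is generated by a class of odd order at $q$, so $z$ is a square at $q$. Thus $\FS(d_1)$ consists of the elements of $\FS(d)$ which are squares at $q$, and has index $2$ in $\FS(d)$. The same argument, with $x$ in place of $y$, applies to $\FS'$.
\end{proof}

\section{Values of the $L$-series}

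We first record how Theorem \ref{conv} is applied.

\begin{lem}\label{apply}
Let $E$ be as in Theorem \ref{main1}, let $d$ be square free, and let $r\in\{0,1\}$. Assume that $\dim\Sel_2(E^{(d)})=r$ if $\nu=0$, and that $\delta(d)+\delta'(d)=r$ if $\nu=1$. Then $E^{(d)}$ has analytic and Mordell--Weil rank $r$, the group $\Sha(E^{(d)})$ is finite of odd order, and the full Birch--Swinnerton-Dyer conjecture holds for $E^{(d)}$.
\end{lem}

\begin{proof}
We have
\[
\rank\,E^{(d)}(\BQ)+\dim\Sha(E^{(d)})[2]\le r.
\]
For $\nu=0$ this holds with equality. For $\nu=1$ it follows from \eqref{descent} and the exact sequence
\[
0\to\Sha(E^{(d)})[\phi]\to\Sha(E^{(d)})[2]\to\Sha(E'^{(d)})[\hat\phi].
\]
Hence the $2^\infty$-Selmer corank is at most $1$, and Theorem \ref{conv} applies. In particular $\Sha(E^{(d)})$ is finite. The Cassels--Tate pairing then shows that $\dim\Sha(E^{(d)})[2]$ is even, and so it is $0$. If $\nu=0$, it follows that the rank is $r$. If $\nu=1$, the same argument gives $\Sha(E'^{(d)})[2]=0$, and the rank is $r$ by \eqref{descent}.
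\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Mazur and Rubin \cite[\S1]{MR} have shown that an elliptic curve without rational $2$-torsion, over a number field with a real place, has quadratic twists with $2$-Selmer group of dimension $0$, and also of dimension $1$. If $\nu=0$, we take $D$ from their theorem and use Proposition \ref{stab0}. If $\nu=1$, we take $D$ from Proposition \ref{initial}, let $S$ consist of $\infty$ and the primes dividing $2bb'D$, and use Proposition \ref{stab1}. In both cases Lemma \ref{apply} gives (1) and (2).

Let $\Tam$ denote the product of the Tamagawa factors. The curves $E^{(DM)}$ and $E^{(D)}$ are isomorphic over $\BQ_v$ for $v\in S$. At $q\mid M$, the Tamagawa factor of $E^{(DM)}$ is $\#E(\BF_q)[2]=2^\nu$. Hence
\begin{equation}\label{tam}
\Tam(E^{(DM)})=2^{\nu k(M)}\,\Tam(E^{(D)}).
\end{equation}
The $2$-primary torsion subgroup of every twist has order $2^\nu$, since for $\nu=1$ a rational point of order $4$ would make $b$ a square. Now \eqref{val} follows from the Birch--Swinnerton-Dyer formula.
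\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
Put $B=E^{(D)}$, and let $M$ run over the $n$ positive square free integers with $\sqrt M\in K$. These all lie in $\CM(\CA,S)$. The restriction of scalars of $B$ from $K$ to $\BQ$ is isogenous to $\prod_MB^{(M)}$. The finiteness assertions and the full conjecture over $K$ therefore follow from their invariance under isogeny and restriction of scalars (see \cite{Mi1} and \cite[I.7]{Mi2}).

We compare the formula over $K$ with the product of the formulae for the $B^{(M)}$. Every place of $S$ splits completely in $K$. Hence the Tamagawa product over $K$ is $\Tam(B)^n$, and the period is $\Omega(B)^n/\sqrt{d_K}$, where $d_K$ is the discriminant of $K$. Each $M$ is $\equiv1\bmod8$ and prime to the conductor of $B$, so $\Omega(B^{(M)})=\Omega(B)/\sqrt M$. As $d_K=\prod_MM$, the periods cancel. Moreover $B(K)[2^\infty]=B(\BQ)[2^\infty]$, because $K\cap\BQ(B[2^\infty])$ is unramified at every prime. Using \eqref{tam}, we obtain
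\[
\ord_2\#\Sha(B/K)-2\nu=\sum_M\bigl(\nu k(M)-2\nu\bigr).
\]
Each ramified prime divides exactly half of the integers $M$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $D$ and $S$ as in the proof of Theorem \ref{main1}. We replace $E$ by $B$, and add the primes dividing $M$ to $S$. Thus $\FS(1)=\langle b\rangle$ and $\FS'(1)=\langle b'\rangle$, and $S$ contains the primes dividing $2bb'$.

Let $e_1,e_2$ be the roots of $x^2+ax+b$. The field $\BQ(E[4])$ contains $\sqrt{-1}$, $\sqrt{e_1}$ and $\sqrt{e_2}$. It therefore also contains the square roots of the roots $(\sqrt{-e_1}\pm\sqrt{-e_2})^2$ of $x^2-2ax+b'$. Write $N=p_1\cdots p_k$. Each $p_i$ is a square at all places of $S$. By Lemma \ref{types}, applied to $E$ and to $E'$, we have
\begin{equation}\label{splitW}
W_{p_i}(d)=W'_{p_i}(d)=\langle d\rangle\qquad\text{whenever } p_i\mid d.
\end{equation}

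It follows that $N\in\FS'(N)$. If $L(E^{(N)},1)\neq0$, then $E'^{(N)}(\BQ)$ is finite by Kolyvagin's theorem, and its image in $\FS'(N)$ is $\langle b'\rangle$. For $k\geq1$, the class of $N$ then gives a non-zero element of $\Sha(E^{(N)})[\phi]$. This proves (1).

For (2), put $n=-\ell N$, and let $h_4$ be the $4$-rank of the class group of $\BQ(\sqrt n)$. By Lemma \ref{apply}, it is enough to prove that
\begin{equation}\label{h4}
\delta(n)+\delta'(n)=1+2h_4.
\end{equation}
This assertion, and the properties of $\mathfrak H$ noted above, are symmetric in $E$ and $E'$. We may therefore assume either that $b<0$, or that $b,b'>0$ and $a<0$.

Let $\Gamma$ be the group of $S$-units modulo squares, and let $Z$ be generated by $-\ell,p_1,\dots,p_k$. Every element of $\FS(n)$ has the form $uz$ with $u\in\Gamma$ and $z\in Z$. Here $z$ is a square at the finite places of $S$, while $u$ is a square at each $p_i$, and $\leg u\ell$ is the sign of $u$. The conditions at the finite places $v\in S$ thus say that $u\in W_v(1)$. By \eqref{splitW}, the conditions at the $p_i$ say that $z$ lies in
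\[
Z_0=\{z\in Z:\ (z,n)_{p_i}=1\text{ for all }i\}.
\]
By the product formula, $z\mapsto|z|$ maps $Z_0$ bijectively to the set of positive divisors of $n$ which are norms from $\BQ(\sqrt n)$. Hence $\dim Z_0=1+h_4$, by R\'edei's theorem.

It remains to examine $\infty$ and $\ell$. If $b<0$, then $\ell$ has type $(-,+)$, so neither place imposes a condition; nor does $\infty$ impose one on $\FS(1)$. In the other case, \eqref{real} shows that $\infty$ imposes no condition on $\FS(n)$, while $W_\infty(1)$ is trivial. The numbers $\sqrt{e_1},\sqrt{e_2}$ are now real, so they lie in $\BQ_\ell$. Hence $W_\ell(n)=\langle n\rangle$, which is the kernel of $(\ \cdot\ ,-n)_\ell$. For $z\in Z_0$, the product formula gives $(z,-n)_\ell=1$. The condition at $\ell$ therefore says that $u>0$.

In both cases we find that $\FS(n)=\FS(1)\times Z_0$, so that $\delta(n)=1+h_4$. In both cases the right hand side of \eqref{cassels} is greater by $1$ for $d=n$ than for $d=1$. Hence $\delta'(n)=h_4$, which proves \eqref{h4}.
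\end{proof}

\section{Method using R\'edei matrices}

This section is devoted to the proof of Theorem \ref{main2}. We express the Selmer conditions as linear equations whose coefficients are residue symbols between pairs of primes. We then show that these symbols can be varied with enough freedom inside any set of positive upper density, and finally choose them so that the equations have many solutions. We are free to enlarge $S$. By \emph{shrinking} $\CP$, we mean replacing it by a subset of positive upper density. Any function on $\CP$ with finitely many values can be made constant in this way.

Put $V=E[2]$, and let $e:V\times V\to\BF_2$ be the Weil pairing, which is symmetric. We have $H^1(G,V)=0$ for every subgroup $G$ of $\mathrm{GL}_2(\BF_2)$, because $V$ is free over a subgroup of order $2$. By the Chebotarev theorem, a class in $H^1(\BQ,V)$ which is everywhere locally trivial is therefore zero. The classes which are unramified outside $S$ and trivial at every place of $S$ form a finite group, which can only decrease when $S$ grows. We enlarge $S$ so that this group is zero, and remove $S$ from $\CP$.

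For each $q\in\CP$, choose a place of $\overline\BQ$ above $q$. Choose an element $\tau_q$ of its inertia group which generates the tame quotient, and a Frobenius element $\varphi_q$ which fixes $\sqrt q$. After shrinking $\CP$, we may assume that all the $\varphi_q$ act on $E[4]$ by the same automorphism $\sigma$, and that all $q\in\CP$ have the same square class in $\BQ_v$ for each $v\in S$. Then the product of any even number of distinct primes of $\CP$ lies in $\CM(\CP,S)$, and $\leg Dq$ is independent of $q$.

Since $q$ is not admissible, $\#E(\BF_q)$ is even, and so $V^\sigma\neq0$. Put $V_\sigma=V/(\sigma-1)V$, and write $x\mapsto\bar x$ for the natural map $V^\sigma\to V_\sigma$. The pairing $e$ puts $V_\sigma$ and $V^\sigma$ in duality. A class $c\in H^1(\BQ_q,V)$ is determined by the two values
\[
c(\tau_q)\in V^\sigma,\qquad c(\varphi_q)\in V_\sigma .
\]
If $c$ is unramified, its local Tate pairing with any class $c'$ is $e(c(\varphi_q),c'(\tau_q))$. Define a linear map $A_0:V^\sigma\to V_\sigma$ by $A_0(2y)=(\sigma-1)y$, for $y\in E[4]$ with $2y\in V^\sigma$. Let $[m]_q\in\BF_2$ denote the Legendre symbol of $m$ modulo $q$, written additively.

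\begin{lem}\label{local}
Let $q\in\CP$ divide the square free integer $d$. Let $c\in H^1(\BQ_q,V)$, and put $x=c(\tau_q)$. If
\[
c(\varphi_q)=A_0x+[d/q]_q\,\bar x,
\]
then $c$ lies in the Kummer image of $E^{(d)}(\BQ_q)$.
\end{lem}

\begin{proof}
The point $x$ belongs to $E^{(d)}(\BQ_q)$. If $2y=x$, its Kummer cocycle is $g\mapsto\chi_d(g)gy-y$, where $\chi_d$ is the character of $\BQ(\sqrt d)$. The value at $\tau_q$ is $-2y=x$. The value at $\varphi_q$ is $(\sigma-1)y$ or $(\sigma-1)y+x$, according as $d/q$ is or is not a square modulo $q$. Hence this cocycle represents $c$.
\end{proof}

One case can be settled immediately. Suppose that $\dim V^\sigma=1$ and $\nu=1$, and let $T$ be the rational point of order $2$. Then $V^\sigma=(\sigma-1)V=\langle T\rangle$, so the map $x\mapsto\bar x$ is zero. The $2$-primary part of $E(\BF_q)$ is cyclic, and has order at least $4$ because $q$ is not admissible. Hence $A_0=0$ too. Let $M=q_1\cdots q_t$, with $t$ even, and consider the images of $q_1q_2,\dots,q_1q_t$ under
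\[
\BQ^\times/\BQ^{\times2}=H^1(\BQ,\langle T\rangle)\longrightarrow H^1(\BQ,V).
\]
They are trivial at $S$, and unramified at the other primes not dividing $M$. They satisfy the condition of Lemma \ref{local} at each $q_i$, both sides being zero. Their ramification shows that they are independent, and so $\dim\Sel_2(E^{(DM)})\geq t-1$.

From now on, we assume that we are in one of the two remaining cases:
\begin{enumerate}
\item[(a)] $\sigma$ acts trivially on $V$;
\item[(b)] $\dim V^\sigma=1$ and $\nu=0$, so that the Galois group acts on $V$ through all of $\mathrm{GL}_2(\BF_2)$.
\end{enumerate}

By Poitou--Tate duality \cite[I.4]{Mi2} and our choice of $S$, there is, for each $q\in\CP$, a linear map $z_q:V^\sigma\to H^1(\BQ,V)$ such that $z_q(x)$ is unramified outside $S\cup\{q\}$ and $z_q(x)(\tau_q)=x$. We shrink $\CP$ so that the localizations of $z_q$ at the places of $S$, and the map
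\[
A_1:V^\sigma\to V_\sigma,\qquad x\mapsto z_q(x)(\varphi_q),
\]
do not depend on $q$.

Let $F$ be the subfield of $\BQ(V)$ fixed by $\sigma$, and let $G_F$ be its absolute Galois group. Then $\varphi_q\in G_F$, and our chosen place induces a prime of $F$ of norm $q$. Put $H=\Hom(V^\sigma,V_\sigma)\times\BF_2$. As $G_F$ acts trivially on $V_\sigma$, we obtain a homomorphism
\[
\theta_q:G_F\to H,\qquad g\mapsto\bigl(x\mapsto z_q(x)(g),\ \kappa_q(g)\bigr),
\]
where $\kappa_q$ is the character of $\BQ(\sqrt q)$, written additively. It is unramified outside $S\cup\{q\}$. For $g\in G_\BQ$ we have
\[
\theta_q(g\tau_qg^{-1})=\bigl(x\mapsto gx \bmod (\sigma-1)V,\ 1\bigr).
\]
Thus the images of the inertia groups above $q$ generate a subgroup $H_0$ of $H$ which is independent of $q$. It contains an element $u=(J,1)$, where $J$ is the identity in case (a), and the unique isomorphism $V^\sigma\to V_\sigma$ in case (b).

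The homomorphisms $\theta_q\bmod H_0$ are unramified outside $S$, and so are finite in number. We shrink $\CP$ so that they all coincide, and again so that this common homomorphism has the same value at every $\varphi_q$. There is then an $h_0\in H$ such that $\theta_q(\varphi_{q'})\in h_0+H_0$ for all distinct $q,q'\in\CP$.

\begin{lem}\label{pattern}
Let $h_{ij}\in h_0+H_0$ be given for $1\le j<i\le t$. Then there are distinct primes $q_1,\dots,q_t\in\CP$ with $\theta_{q_j}(\varphi_{q_i})=h_{ij}$ for all $j<i$.
\end{lem}

\begin{proof}
Let $\CP'\subset\CP$ have upper density $\rho>0$, and let $h\in h_0+H_0$. We claim that, for all but finitely many $q\in\CP$, the set
\begin{equation}\label{fibre}
\{q'\in\CP':\ q'\ne q,\ \theta_q(\varphi_{q'})=h\}
\end{equation}
has positive upper density. Choose a sequence $X\to\infty$ along which the density of $\CP'$ tends to $\rho$. Passing to a subsequence, we may suppose that the limits
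\[
\alpha(q,\eta)=\lim\frac1{\pi(X)}\sum_{q'\in\CP',\ q'\le X}\eta(\theta_q(\varphi_{q'}))
\]
exist for all $q\in\CP$ and all characters $\eta$ of $H$.

If $\eta$ is trivial on $H_0$, then $\alpha(q,\eta)=\rho\,\eta(h)$. If it is not, then $\eta\circ\theta_q$ is ramified at some prime above $q$, and at no prime above any other element of $\CP$. These quadratic characters of $G_F$ are therefore distinct for distinct $q$. By the Chebotarev theorem, they are asymptotically orthonormal as functions on the primes of $F$ of norm at most $X$, whose number is asymptotic to $\pi(X)$. Bessel's inequality gives $\sum_q\alpha(q,\eta)^2\le\rho$, whence $\alpha(q,\eta)\to0$ as $q\to\infty$. The density of \eqref{fibre} along our sequence is
\[
\frac1{\#H}\sum_\eta\eta(h)\,\alpha(q,\eta),
\]
and this tends to $\rho/\#H_0>0$. The claim follows.

Now begin with $\CP_1=\dots=\CP_t=\CP$. At the $j$-th step, use the claim to choose $q_j\in\CP_j$ such that, for every $i>j$, the primes $q'\neq q_j$ of $\CP_i$ with $\theta_{q_j}(\varphi_{q'})=h_{ij}$ have positive upper density. Replace $\CP_i$ by this subset, and continue.
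\end{proof}

Let $t$ be even, let $q_1,\dots,q_t\in\CP$ be distinct, and put $M=q_1\cdots q_t$. For $i\neq j$, write $\theta_{q_j}(\varphi_{q_i})=(B_{ij},l_{ij})$, so that $l_{ij}=[q_j]_{q_i}$. Take $x_1,\dots,x_t\in V^\sigma$ with $\sum x_i=0$, and put $z=\sum_iz_{q_i}(x_i)$. This class is trivial at the places of $S$, and unramified at the other primes not dividing $M$. It determines the $x_i$, since $z(\tau_{q_i})=x_i$. By Lemma \ref{local}, it lies in $\Sel_2(E^{(DM)})$ provided that
\begin{equation}\label{redei}
(A_0+A_1)x_i+[D]_{q_i}\bar x_i+\sum_{j\neq i}\bigl(B_{ij}x_j+l_{ij}\bar x_i\bigr)=0\qquad(1\le i\le t).
\end{equation}

Lemma \ref{pattern} controls only the coefficients with $j<i$, and the others are given by reciprocity. Quadratic reciprocity shows that $l_{ij}+l_{ji}$ is a constant depending only on $\CP$. Similarly, the sum of the local Tate pairings of $z_{q_i}(x)$ and $z_{q_j}(y)$ is zero, and so
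\begin{equation}\label{recip}
e(B_{ij}y,x)+e(B_{ji}x,y)=\beta(x,y)\qquad(x,y\in V^\sigma).
\end{equation}
Here $\beta$ is the contribution of the places of $S$, which does not depend on the primes $q_i,q_j$. Thus $(B_{ij},l_{ij})$ determines $(B_{ji},l_{ji})$. Since $e(Jy,x)=e(Jx,y)$, adding $u$ to the first pair adds $u$ to the second.

Let $\Lambda=(\lambda_{ij})$ be an alternating $t\times t$ matrix over $\BF_2$ with $\Lambda\one=0$, where $\one=(1,\dots,1)$. Choose the primes $q_i$ by Lemma \ref{pattern}, with $h_{ij}=h_0+\lambda_{ij}u$. Then \eqref{redei} becomes
\begin{equation}\label{redei2}
R_i(x_1,\dots,x_t)+\sum_j\lambda_{ij}Jx_j=0\qquad(1\le i\le t),
\end{equation}
where the linear maps $R_i$ depend on $t$, but not on $\Lambda$ or on the primes chosen. The extra terms $\sum_j\lambda_{ij}\bar x_i$ have disappeared because $\Lambda\one=0$.

Put $m=\dim V^\sigma$. Choose a basis of $V^\sigma$, and transport it to $V_\sigma$ by $J$. We can then view $(x_1,\dots,x_t)$ as an $m$-tuple $(v_1,\dots,v_m)$ of vectors in $\BF_2^t$, and $R=(R_i)$ as an endomorphism of $(\BF_2^t)^m$. The equations \eqref{redei2} and $\sum x_i=0$ now read
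\begin{equation}\label{redei3}
R(v_1,\dots,v_m)=(\Lambda v_1,\dots,\Lambda v_m),\qquad v_1\cdot\one=\dots=v_m\cdot\one=0.
\end{equation}
The last lemma shows that we need no information about $R$.

\begin{lem}\label{linalg}
Fix $m,k\geq1$. If $t$ is sufficiently large, then for every endomorphism $R$ of $(\BF_2^t)^m$ there is an alternating matrix $\Lambda$, with $\Lambda\one=0$, such that \eqref{redei3} has $k$ linearly independent solutions.
\end{lem}

\begin{proof}
Call a list of pairs $(v,w)$ of vectors in $\BF_2^t$ \emph{compatible} if the vectors $v$ are linearly independent, $v\cdot w=0$ for each pair, and $v\cdot w'=v'\cdot w$ for any two pairs $(v,w)$ and $(v',w')$. Given such a list, there is an alternating matrix $\Lambda$ with $\Lambda v=w$ for every pair. To see this, extend the $v$'s to a basis. Define an alternating form by giving it the value $y\cdot w$ on $(y,v)$ and $(v,y)$ for every basis vector $y$, and the value $0$ on any two of the added basis vectors.

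Start with the compatible list consisting of $(\one,0)$. Suppose we have a compatible list of $n\le1+m(k-1)$ pairs. We look for $(v_1,\dots,v_m)$, with every $v_a\cdot\one=0$, such that the list remains compatible when we append the pairs $(v_a,w_a)$, where $(w_1,\dots,w_m)=R(v_1,\dots,v_m)$.

Apart from linear independence, this imposes $m(n+1)$ linear and $m(m+1)/2$ quadratic equations on $mt$ variables, and $0$ is a solution. By Warning's theorem \cite{Wa}, a soluble system over $\BF_2$ in $\mu$ variables, whose degrees have sum $\gamma<\mu$, has at least $2^{\mu-\gamma}$ solutions. Hence there are at least
\[
2^{mt-m(n+1)-m(m+1)}
\]
solutions. On the other hand, at most $2^{m+n+(m-1)t}$ tuples fail the condition of linear independence. The first number exceeds the second once $t$ is large in terms of $m$ and $k$. After $k$ such steps, the matrix $\Lambda$ attached to the list has the required properties.
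\end{proof}

Given $k$, take $t$ even and large, and take $\Lambda$ from Lemma \ref{linalg}. The corresponding integer $M=q_1\cdots q_t$ lies in $\CM(\CP,S)$, and $\dim\Sel_2(E^{(DM)})\geq k$. This proves the first assertion of Theorem \ref{main2}.

For the second, suppose that $L(E^{(DM)},s)$ vanishes to order at most $1$ at $s=1$. Then $E^{(DM)}(\BQ)$ has rank at most $1$, by the theorem of Gross--Zagier and Kolyvagin. Hence
\[
\dim\Sha(E^{(DM)})[2]\geq\dim\Sel_2(E^{(DM)})-3,
\]
and the proof of Theorem \ref{main2} is complete.

\end{document}
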